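\documentclass{article}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The valence threshold for distinguishing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How hard is it to decide whether a connected graph of maximum valence $\Delta$ has a $k$-coloring that no non-trivial automorphism preserves? We show that the problem changes from hard to easy at $k=\sqrt{\Delta}+O(1)$. It can be solved in polynomial time if $k\ge 25$ and $\Delta<k(k-4)$, whereas it is NP-complete if $k\ge2$ and $\Delta\ge k(k+1)$. For each $\Delta\ge600$ this decides all but at most three values of $k$. As a consequence of the proof, connected twin-free graphs of large maximum valence $\Delta$ can be distinguished with $\lceil\sqrt\Delta\,\rceil+2$ colors.
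\end{abstract}

\section{Introduction}\label{sec:intro}

A coloring of the domain of a permutation group is \emph{distinguishing} if no element other than the identity preserves it. The \emph{distinguishing number} $D(G)$ of a graph $G$ is the least number of colors in a vertex coloring that is distinguishing for $\Aut(G)$. The notion goes back to Babai \cite{B77} and to Albertson and Collins \cite{AC96}. All graphs and groups in this paper are finite.

Our motivation is the problem of computing $D(G)$. Russell and Sundaram \cite{RS98} showed that the question whether $D(G)\le k$ lies in the class AM. Polynomial algorithms are known for forests \cite{C06}, planar graphs \cite{ACD08} and interval graphs \cite{C09}, all of them classes in which isomorphism is easy to test. By a theorem of Luks \cite{L82}, isomorphism is also easy for graphs of bounded valence. So, for fixed $k$ and $\Delta$, we consider the problem
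\begin{center}
$\Dist(k,\Delta)$: given a connected graph $G$ of maximum valence at most $\Delta$, is $D(G)\le k$?
\end{center}
Luks' algorithm puts it in NP, and solves it for $k=1$. It is easy for $k\ge\Delta$ by the Brooks-type theorem of Collins and Trenk \cite{CT06} and Klav\v{z}ar, Wong and Zhu \cite{KWZ06}. It is also easy for $(k,\Delta)=(2,3)$, because H\"uning, Imrich, Kloas, Schreiber and Tucker \cite{HIKST} listed the connected subcubic graphs with $D(G)=3$. We know of no other published case.

For proper colorings the corresponding border between easy and hard lies near $k=\Delta-\sqrt\Delta$, as shown by Emden-Weinert, Hougardy and Kreuter \cite{EHK98} and Molloy and Reed \cite{MR14}. For distinguishing colorings it turns out to lie much lower.

Our starting point is the method of \cite{HIKST}. Two siblings that can be interchanged have to be colored black and white. After that they carry no information and can be pruned, and a gadget between two vertices can be traded for an edge. What survives is colored step by step, starting from a root which the coloring makes recognizable.

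We carry out this plan with $k$ colors. Call two vertices \emph{twins} if their transposition is an automorphism. A class of $m$ twins can be colored in $\binom km$ essentially different ways. For $m>k$ this is an obstruction. For $m=k$ the class behaves like a single vertex with only one available color, which we call \emph{dead}. A vertex of valence $\Delta$ has at most $\Delta/k$ dead neighbors. Thus, if $\Delta$ is somewhat less than $k^2$, the dead part of a graph branches too little to transmit a symmetry of degree close to $k$, and we shall see that pruning then finds every obstruction. Just above $k^2$, the dead part can carry the sign of a permutation of degree $k$ from one place to another, and this suffices to encode Boolean formulas.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k$ and $\Delta$ be positive integers.
\begin{itemize}
\item[(a)] If $k\ge25$ and $\Delta<k(k-4)$, then $\Dist(k,\Delta)$ can be solved in polynomial time.
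\item[(b)] If $k\ge2$ and $\Delta\ge k(k+1)$, then $\Dist(k,\Delta)$ is NP-complete.
\end{itemize}
\end{theorem}

Part (a) is the main contribution, and part (b) shows that its range is optimal up to an additive constant in $k$. We do not determine the exact threshold. The proof of (a) depends on the classification of finite simple groups through one quoted result, stated before Proposition~\ref{prop:primitive}.

Section~\ref{sec:cor} collects some consequences. In Section~\ref{sec:blocks} we set up a coloring procedure for permutation groups. In Section~\ref{sec:shuffles} we show that it can only fail in the presence of one of two explicit subgroups. In Section~\ref{sec:twins} we prune the graph until these subgroups cannot occur, which proves (a). Section~\ref{sec:gadgets} contains the gadgets for (b), and Section~\ref{sec:questions} some questions.

\section{Corollaries}\label{sec:cor}

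\begin{corollary}
For every $\Delta\ge600$, the Main Theorem determines the complexity of $\Dist(k,\Delta)$ for all but at most three values of $k\ge2$.
\end{corollary}

\begin{proof}
Part (b) covers all $k\le24$. If $k\ge25$ and $k+3$ were both undecided, then $(k+3)(k-1)\le\Delta<k(k+1)$, which is impossible.
\end{proof}

Large distinguishing numbers can be computed exactly even if the valence is unbounded.

\begin{corollary}
Given a connected graph $G$ of maximum valence $\Delta$, one can compute the number $\max\{D(G),\,25,\,\lceil\sqrt\Delta\,\rceil+3\}$ in quasipolynomial time.
\end{corollary}

\begin{proof}
Every $k\ge\max\{25,\sqrt\Delta+3\}$ satisfies $\Delta<k(k-4)$. The algorithm of Section~\ref{sec:twins} is uniform in $k$ and $\Delta$, and is polynomial apart from isomorphism tests. Run it for increasing $k$, using Babai's isomorphism test \cite{B16}.
\end{proof}

\begin{corollary}\label{cor:twinfree}
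If a connected graph $G$ of maximum valence $\Delta$ has no twins, then $D(G)\le\max\{25,\lceil\sqrt\Delta\,\rceil+2\}$.
\end{corollary}

This is the case of Theorem~\ref{thm:reduced} in which no vertex is dead. The star $K_{1,\Delta}$ with every edge subdivided once is twin-free and needs $\lceil\sqrt\Delta\,\rceil$ colors. The closest earlier bound we know is $O(\sqrt\Delta\log\Delta)$, obtained by Lehner, Pil\'sniak and Stawiski \cite{LPS19} for infinite graphs of infinite motion.

\section{Canonical colorings of blocks}\label{sec:blocks}

In this section and the next we fix an integer $q\ge24$ and put $s=q^2$. We write $[p]=\{1,\dots,p\}$. A group is \emph{tame} if $\Alt(m)$ is not a section of it (a quotient of a subgroup) for any $m>(q-1)^2$. Sections of tame groups are tame.

Let $Y$ be a permutation group. We write $Y^\Sigma$ for the group induced on an invariant set or a block system $\Sigma$, and $Y[B]$ for the group induced on a block $B$ by its setwise stabilizer $Y_B$. A \emph{minimal block} of a transitive group is minimal among the blocks with at least two points, the whole domain included. For such a block, $Y[B]$ is primitive. A \emph{$p$-type} of $Y$ is an orbit of $Y$ on its distinguishing colorings with colors from $[p]$. Let $r(Y,p)$ be the number of $p$-types.

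The idea is to let the types of the blocks at one level serve as the colors at the next. This is a standard device, see for example \cite{DHM18}, from which we also take the use of Scott's lemma below. Unlike in \cite{DHM18}, we cannot afford to lose a constant factor in the number of colors.

\begin{proposition}[Blocks]\label{prop:blocks}
Let $Y$ be transitive with a block system $\cB$, and let $B\in\cB$. If $r(Y[B],p)\ge p'$, then $r(Y,p)\ge r(Y^{\cB},p')$.
\end{proposition}

\begin{proof}
Number $p'$ types of $Y[B]$ and transport them to the other blocks by means of $Y$. Given $\gamma:\cB\to[p']$, color each block $B'$ with a representative of type $\gamma(B')$. If $g\in Y$ takes the coloring obtained from $\gamma$ to the one obtained from $\gamma'$, then it takes $\gamma$ to $\gamma'$. If $\gamma=\gamma'$ is distinguishing, then $g$ stabilizes every block, and hence fixes it pointwise.
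\end{proof}

By results of Seress \cite{S97} and Dolfi \cite[Lemma 1]{D00}, a primitive group of degree $m$ that does not contain $\Alt(m)$ has a distinguishing coloring with at most four colors; see also \cite[Section 2]{DHM18}.

\begin{proposition}[Primitive]\label{prop:primitive}
Let $P$ be primitive of degree $m$. If $P$ contains $\Alt(m)$, then $r(P,p)\ge\binom pm$. Otherwise $r(P,p)\ge\binom p4$.
\end{proposition}

\begin{proof}
In the first case we use $m$ different colors. In the second case $m\ge5$, so there is a distinguishing coloring with exactly four colors. Different sets of colors give different types.
\end{proof}

\begin{proposition}[Square]\label{prop:square}
Every tame permutation group has a distinguishing $s$-coloring. Consequently, a tame transitive group $Y$ with a block $B$ such that $r(Y[B],p)\ge s$ has a distinguishing $p$-coloring.
\end{proposition}

\begin{proof}
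Orbits can be colored separately, so it suffices to show $r(Y,s)\ge s$ for tame transitive $Y$. This is clear for degree 1. Otherwise let $B$ be a minimal block. If $Y[B]$ contains $\Alt(B)$, then $|B|<s$ by tameness. So in any case $r(Y[B],s)\ge s$ by Proposition Primitive. Now use Proposition Blocks and induction on the degree. The second assertion follows from the first and Proposition Blocks.
\end{proof}

The next proposition says that two blocks which move in step are as good as one block with about $q^2$ colors.

\begin{proposition}[Linked]\label{prop:linked}
Let $Y$ be tame and transitive. Let $\cB$ be a system of blocks of size $m$, where $q-2\le m\le(q-1)^2$, and let $K$ be the kernel of the action on $\cB$. If every block is isomorphic, as a $K$-set, to some other block, then $Y$ has a distinguishing $q$-coloring.
\end{proposition}

\begin{proof}
Choose a set $M\subseteq[q-1]\times[q-1]$ of size $m$ that contains the diagonal points $(i,i)$ with $i\le q-2$. Regard the two coordinates $\alpha,\beta$ as colorings of $M$. Let $T,T'$ be disjoint sets of $t=\lfloor(q-2)/2\rfloor$ of these diagonal points. For $S\subseteq T$, let $\alpha_S$ arise from $\alpha$ by giving the points of $S$ color $q$. For $S'\subseteq T'$, obtain $\beta_{S'}$ from $\beta$ in the same way. Then the map $x\mapsto(\alpha_S(x),\beta_{S'}(x))$ is injective for all $S$ and $S'$.

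The \emph{frequency vector} of a coloring records how often each color is used. The $2^t$ colorings $\alpha_S$ have different frequency vectors, and so do the $\beta_{S'}$. As $q\ge24$, we have $2^t\ge2s$. Hence we can select $\alpha_1,\dots,\alpha_s$ from the first family and $\beta_1,\dots,\beta_s$ from the second such that all $2s$ frequency vectors are different.

Let $\gamma$ be a distinguishing $s$-coloring of $Y^\cB$. In each $K$-isomorphism class of blocks, identify all blocks with $M$ in such a way that $K$ acts identically on them. Color one block $B$ of the class by $\alpha_{\gamma(B)}$, and every other block $B'$ by $\beta_{\gamma(B')}$. An element that preserves this coloring preserves $\gamma$, so it lies in $K$. On each class it induces a permutation of $M$ that preserves some $\alpha_i$ and some $\beta_j$. Therefore it is the identity.
\end{proof}

\section{Shuffles}\label{sec:shuffles}

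We define two kinds of groups, called \emph{shuffles of width $m$}. Each permutes $m$ disjoint \emph{cells} as $\Alt(m)$.

\begin{itemize}
\item \emph{Shuffle of type 1}: The cells are points, and the group is $\Alt(m)$.
\item \emph{Shuffle of type 2}: The cells are pairs, and the group is the derived subgroup $V\rtimes\Alt(m)$ of $\Sym(2)\wr\Sym(m)$. Here $V\le\F_2^m$ consists of the permutations that flip an even number of pairs.
\end{itemize}

A shuffle is determined by its cells. A permutation group \emph{contains} a shuffle if it contains these permutations, extended by the identity outside the cells.

\begin{lemma}\label{lem:shuffle}
Let $J$ be a shuffle of width $m\ge7$.
\begin{itemize}
\item[(a)] For type 2, an $\Alt(m)$-invariant subgroup of $V$ that contains a non-constant vector is $V$.
\item[(b)] The only normal subgroup of $J$ that induces $\Alt(m)$ on the cells is $J$.
\item[(c)] $J$ has no proper subgroup of index less than $m$.
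\item[(d)] The pointwise stabilizer of a cell is a shuffle of width $m-1$, and any two of these stabilizers generate $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding a non-constant vector to its image under a suitable 3-cycle gives a vector of weight 2, and (a) follows. For type 2, a normal subgroup as in (b) contains its commutators with $V$, and so contains $V$ by (a). In an action on fewer than $m$ points the subgroup $\Alt(m)$ acts trivially, so (c) follows from (b). Two stabilizers as in (d) generate a group containing $\Alt(m)$ and, for type 2, a vector of weight 2.
\end{proof}

\subsection{Transitive groups}

\begin{lemma}\label{lem:type1}
Let $Y$ be a tame transitive group without a distinguishing $q$-coloring, and let $B$ be a minimal block with $m=|B|\ge3$. Then $m\ge q-2$, and $Y$ contains the shuffle $\Alt(B)$.
\end{lemma}

\begin{proof}
We have $\binom qj\ge\binom q3\ge s$ for $3\le j\le q-3$. By Propositions Primitive and Square, $Y[B]$ contains $\Alt(B)$ and $m\ge q-2$. Tameness gives $m\le(q-1)^2$. We may assume that the system $\cB$ of translates of $B$ has at least two members. Its kernel $K$ is non-trivial, for otherwise Proposition Linked would apply.

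On each block, $K$ induces a non-trivial normal subgroup of $\Alt(m)$ or $\Sym(m)$. So the derived subgroup $K'$ induces $\Alt(m)$. By Scott's lemma \cite[p.~328]{Sc80}, a subdirect product of non-abelian simple groups is a direct product of diagonal subgroups. Thus $\cB$ is partitioned into classes such that $K'$ is a direct product of copies of $\Alt(m)$, one for each class, each acting non-trivially exactly on the blocks of its class. The classes are permuted transitively by $Y$. If they are singletons, we are done.

Otherwise let $B_1,B_2$ be different blocks of one class. Since $m\ge7$, there is an isomorphism $f:B_1\to B_2$ of $K'$-sets. It is unique, because $\Alt(m)$ has trivial centralizer in $\Sym(m)$. For $g\in K$ the map $gfg^{-1}$ is another such isomorphism, so $f$ commutes with $K$. Now Proposition Linked gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:type2}
Let $Y$ be a tame transitive group without a distinguishing $q$-coloring. Then there are a system $\cC$ of blocks of size 1 or 2, and a block $\cD$ of $Y^\cC$ with $|\cD|\ge q-2$, such that $Y$ contains the shuffle whose cells are the members of $\cD$.
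\end{lemma}

\begin{proof}
By Lemma~\ref{lem:type1} we may assume that $Y$ has a system $\cC$ of blocks of size 2. A pair has $p=\binom q2$ types. By Proposition Blocks, $Y^\cC$ has no distinguishing $p$-coloring, and in particular no distinguishing $q$-coloring. Let $\cD$ be a minimal block of $Y^\cC$. Since $\binom p2\ge s$, Proposition Square excludes $|\cD|=2$. So Lemma~\ref{lem:type1} shows that $Y^\cC$ contains $\Alt(\cD)$, where $q-2\le m=|\cD|\le(q-1)^2$.

Let $B$ be the union of the pairs in $\cD$, and let $J=V\rtimes\Alt(m)$ be the shuffle with these cells. Let $F$ be the derived subgroup of the preimage of $\Alt(\cD)$ in $Y$. This preimage acts outside $B$ as an abelian group, so $F$ fixes all points outside $B$. Hence $F\le J$. Moreover, $F$ is normal in $Y_B$ and induces $\Alt(\cD)$. If $Z=F\cap V$ contains a non-constant vector, then $F=J$ by Lemma~\ref{lem:shuffle}(a), and we are done.

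Suppose instead that $Z$ is trivial or is generated by the flip of all $m$ pairs. Then every 3-cycle of $\cD$ has a unique preimage of order 3 in $F$. This preimage fixes the other $m-3$ pairs pointwise, and the second preimage, if there is one, flips all of them. Number the pairs $1,\dots,m$, and let $g_i$ be the preimage of order 3 of $(1\;2\;i)$, for $3\le i\le m$. Choose a point $a_1$ in pair 1. For $i\ne j$, the element $g_i^{-1}g_j$ induces a 3-cycle on the pairs $2,i,j$, and fixes pointwise the pairs other than $1,2,i,j$. So it is the preimage of order 3, and it fixes $a_1$. Thus $a_2=g_i(a_1)$ does not depend on $i$.

Put $a_i=g_i(a_2)$. The set $B_1=\{a_1,\dots,a_m\}$ is invariant under $R=\langle g_3,\dots,g_m\rangle$. It follows that $R\cong\Alt(m)$ and $F=R\times Z$. Hence $R=F'$ is normal in $Y_B$, and its two orbits $B_1$ and $B\setminus B_1$ belong to a block system of $Y$. The pairs of $\cC$ match every block of this system with another one, and the matching commutes with the kernel of the system. Again Proposition Linked gives a contradiction.
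\end{proof}

\subsection{Intransitive groups}

\begin{theorem}\label{thm:groups}
A tame permutation group $X$ that contains no shuffle of width at least $q-2$ has a distinguishing $q$-coloring.
\end{theorem}

\begin{proof}
We use induction on $|X|$, and assume $X\ne1$. Suppose that for some invariant set $O$ the group $X^O$ is non-trivial and has a distinguishing $q$-coloring. The kernel of $X$ on $O$ satisfies the hypotheses on the complement of $O$, so we can complete the coloring by induction. Assume therefore that there is no such set.

Let $O$ be a non-trivial orbit. Lemma~\ref{lem:type2} provides a system of cells $\cC_O$ and a shuffle $J\le X^O$ on a block $\cD$ of $m\ge q-2$ cells. Different conjugates of $J$ have disjoint supports, so their direct product $N_O$ is normal in $X^O$. On $\cC_O$ it induces a group $\Alt(m)^h$, which is a minimal normal subgroup of $X^{\cC_O}$ with trivial centralizer.

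We claim that every non-trivial perfect normal subgroup $H$ of $X^O$ contains $N_O$. The kernel of $X^O$ on $\cC_O$ is abelian, so $H$ acts non-trivially on $\cC_O$, and its image contains $\Alt(m)^h$. The preimage $H_0$ of $\Alt(\cD)$ in $H$ normalizes $J$. Then $[H_0,J]\le H\cap J$ is a normal subgroup of $J$ that induces $\Alt(\cD)$. By Lemma~\ref{lem:shuffle}(b) we get $J\le H$, which proves the claim.

Since $X$ is not solvable, we can choose $N$ minimal among its non-trivial perfect normal subgroups. Every normal subgroup of $X$ that is properly contained in $N$ is solvable. Let $O$ be an orbit on which $N$ acts non-trivially. Then $N^O\ge N_O$ by the claim. The preimage of $N_O$ in $N$ is normal in $X$ and not solvable, so $N^O=N_O$. The kernel of $N$ on $\cC_O$ is solvable and has quotient $\Alt(m)^h$, so it is the solvable radical $R$ of $N$.

If $O$ is the only such orbit, then $X$ contains the shuffle $J$, contrary to the hypothesis. So there is a second one, $O'$. Since $m\ge7$, the subgroups of index $m$ in $N/R\cong\Alt(m)^h$ are exactly the stabilizers of the cells in $\cC_O$, and different cells have different stabilizers. The same is true for $\cC_{O'}$, with the same $m$. Matching cells with equal stabilizers gives a bijection $\cC_O\to\cC_{O'}$ that commutes with $X$.

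By Proposition Square, $X^{\cC_O}$ has a distinguishing coloring with colors from $[q]\times[q]$. If a cell has color $(i,j)$, write $i$ on it and $j$ on its partner in $\cC_{O'}$. Here writing $i$ on a point means giving it color $i$, and writing $i$ on a pair means giving its points the colors $i$ and $i+1$ modulo $q$. An element that preserves the resulting coloring stabilizes every cell of both systems, and flips no pair. So $X^{O\cup O'}$ has a distinguishing $q$-coloring, a contradiction.
\end{proof}

\section{Twins and dead vertices}\label{sec:twins}

To keep track of what has been pruned we use labels. A \emph{network} is a connected graph with labels on its vertices and on its arcs, that is, on the ordered pairs of adjacent vertices. The label of a vertex $v$ includes a positive integer $p(v)$, its \emph{palette size}. Automorphisms must preserve all labels, and a coloring gives each vertex $v$ a color from $[p(v)]$. Twins and distinguishing colorings are defined as for graphs.

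A vertex is \emph{dead} if $p(v)=1$, and \emph{live} otherwise. A \emph{dead component} is a component of the subgraph induced by the dead vertices. Its \emph{terminals} are the live vertices adjacent to it. A network is \emph{reduced} if
\begin{itemize}
\item[(R1)] only the identity fixes all live vertices,
\item[(R2)] every dead component has at least three terminals, and
\item[(R3)] there are no twins.
\end{itemize}

\subsection{Reduced networks}

\begin{theorem}\label{thm:reduced}
Let $q\ge24$. Suppose that in a reduced network every vertex has at most $(q-1)^2$ neighbors, of which at most $q-4$ are dead, and that every live vertex has palette size at least $q+1$. Then the network has a distinguishing coloring.
\end{theorem}

\begin{proof}
Choose a live vertex $x$ as the root, and reserve color $q+1$ for it. Let $X$ be the stabilizer of $x$. By (R1) it acts faithfully on the set $L$ of the other live vertices. It suffices to check that this action satisfies the hypotheses of Theorem~\ref{thm:groups}.

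List the vertices as $x=v_1,v_2,\dots,v_n$, so that each vertex after the first has an earlier neighbor. Let $X_0=X$, and let $X_i$ consist of the elements of $X_{i-1}$ that fix all neighbors of $v_i$. Then $X_{i-1}$ fixes $v_i$ and permutes its neighbors with kernel $X_i$, and $X_n=1$. So $X$ has a subnormal series whose factors embed in $\Sym((q-1)^2)$. A simple section of $X$ is a section of one of the factors, whence $X$ is tame.

Suppose that $X$, acting on $L$, contains a shuffle $J$ of width $m\ge q-2$. We regard $J$ as a group of automorphisms. Let $J_i$ be the pointwise stabilizer of the $i$-th cell. By Lemma~\ref{lem:shuffle}, neither $J$ nor $J_i$ has a proper subgroup of index at most $q-4$. Hence, if one of these groups fixes a vertex, it fixes all dead neighbors of that vertex. Continuing outward, we see that if it fixes a terminal of a dead component, it fixes the component pointwise.

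By (R2), a dead component either has a terminal outside the cells, which is fixed by $J$, or it has terminals in two different cells $i$ and $j$. In the second case it is fixed pointwise by $\langle J_i,J_j\rangle=J$. Thus $J$ moves no vertex outside its cells.

Let $\{a,b\}$ consist of two cells if $J$ has type 1, and let it be a cell if $J$ has type 2. Given any vertices $y,z$, choose a second set $\{a',b'\}$ of this kind that avoids $a,b,y,z$. The automorphism $(a\,b)(a'\,b')\in J$ agrees with $(a\,b)$ on $y$ and $z$. So $(a\,b)$ preserves adjacency and all labels, which contradicts (R3).
\end{proof}

\subsection{Pruning}

Let $k\ge25$ and $\Delta<k(k-4)$. Call a network \emph{admissible} if every live vertex has palette size at least $k$, and if $\ell+kd\le\Delta$ whenever a vertex has $\ell$ live and $d$ dead neighbors. An instance of $\Dist(k,\Delta)$, with $p(v)=k$ for all $v$, is an admissible network.

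The algorithm carries out the first applicable step in the following list, and starts again until it accepts or rejects. Replacing a set of equivalent parts by a binomial coefficient, as in Step 4, is also the basis of the counting algorithms in \cite{C06,ACD08}.

\begin{itemize}
\item \emph{Step 1.} If a non-identity automorphism fixes all live vertices, reject.

\item \emph{Step 2.} If there are no live vertices, or if the network is reduced, accept.

\item \emph{Step 3.} If there are dead components with at most two terminals, delete all of them and record them as follows. For a live vertex $u$, let $N(u)$ be the labeled graph formed by $u$, which is marked, and the dead components whose only terminal is $u$. The isomorphism type of $N(u)$ becomes the new label of $u$. For distinct live vertices $u,v$, let $N(u,v)$ be formed by $u$ and $v$, marked in this order, the edge $uv$ if it is present, and the dead components whose terminals are exactly $u$ and $v$. If $N(u,v)$ is connected, make $u$ and $v$ adjacent and label the arc $(u,v)$ by the isomorphism type of $N(u,v)$. Palette sizes are unchanged.

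\item \emph{Step 4.} Otherwise there are twins. If some twin class with palette size $p$ has $m>p$ members, reject. If not, contract every twin class, singletons included, to one vertex with palette size $\binom pm$. Its label records $m$, the old label, and the common label or the absence of arcs inside the class. Arcs between classes keep their labels.
\end{itemize}

Step 4 is well defined. Indeed, the twin classes $U$ partition the vertices and $\prod_U\Sym(U)$ acts by automorphisms, so the adjacency and arc label of a pair of distinct vertices depend only on their classes.

\begin{lemma}\label{lem:prune}
Steps 3 and 4 either reject correctly or produce a smaller admissible network, which has a distinguishing coloring if and only if the old network has one.
\end{lemma}

\begin{proof}
Both steps preserve connectivity. In Step 3 every automorphism restricts to an automorphism of the new network. Conversely, an automorphism $g$ of the new network extends to the old one, by means of an isomorphism $N(u)\to N(gu)$ for each live vertex and an isomorphism $N(u,v)\to N(gu,gv)$ for each edge between live vertices. The extension is unique because Step 1 did not apply. So the two groups are the same and act in the same way on the live vertices. For each live neighbor that a vertex gains, it loses at least one dead neighbor. Hence the new network is admissible.

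In Step 4, a distinguishing coloring must be injective on every twin class, which justifies the rejection. A coloring with this property assigns to each class an $m$-subset of $[p]$, and so defines a coloring of the new network. All colorings of the new network arise in this way. Every automorphism that preserves the new coloring lifts to exactly one that preserves the old coloring, and every automorphism that preserves the old coloring is such a lift.

Dead vertices form singleton classes and stay dead. A live class with $m<p$ gets palette size $\binom pm\ge p\ge k$. A live class with $m=p$ becomes dead, and each of its neighbors exchanges $m\ge k$ live neighbors for one dead neighbor. So the new network is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Rejection in Step 1 is clearly correct, and so is acceptance in Step 2 when there are no live vertices. In an admissible network every vertex has at most $k-5$ dead neighbors and at most $\Delta<(k-2)^2$ neighbors. Therefore Theorem~\ref{thm:reduced}, with $q=k-1$, shows that it is correct to accept a reduced network. By Lemma~\ref{lem:prune}, the algorithm gives the right answer after at most $n=|V(G)|$ rounds.

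Labels are only tested for equality, so apart from the palette sizes they can be renumbered after every round. A vertex obtained by contracting $w$ original vertices has palette size at most $k^w$, so the palette sizes have polynomial length. Steps 1 and 3 require polynomially many isomorphism tests for labeled graphs of valence at most $\Delta$, and these take polynomial time by \cite{L82}.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

We now fix $k\ge2$ and show that pruning cannot be expected to succeed at valence $k(k+1)$. We first encode a formula in a permutation group, and then realize this group by a graph in which almost every vertex is dead.

\subsection{A switch}

Let $W=\Sym(k)\wr\F_2^2$ act on $\Omega=\F_2^2\times[k]$, with four blocks $\{x\}\times[k]$. Define homomorphisms $\xi_1,\xi_2,\eta:W\to\F_2$ as follows. The pair $\xi=(\xi_1,\xi_2)$ is the translation induced on the blocks, and $\eta$ is the sum of the parities of the four components in $\Sym(k)$.

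\begin{lemma}\label{lem:switch}
The $k$-colorings of $\Omega$ have the following properties.
\begin{itemize}
\item[(a)] There is a coloring on whose stabilizer $\eta$ vanishes and $\xi$ is injective.
\item[(b)] There is a coloring on whose stabilizer $\xi$ vanishes and $\eta$ is injective.
\item[(c)] The stabilizer of any coloring contains an element with $(\xi_1,\xi_2,\eta)=(0,0,1)$, or it contains elements with the values $(1,0,0)$ and $(0,1,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), give $(x,i)$ color $i$. The stabilizer is the translation group $\F_2^2$. For (b), change the color of $(0,2)$ to 1. The stabilizer is then generated by a transposition. For (c), if a color is repeated within a block, then the stabilizer contains a transposition. Otherwise the coloring lies in the $W$-orbit of the one in (a).
\end{proof}

We reduce from the satisfiability of CNF formulas in which every variable $v$ occurs in exactly three clauses, positively in $C_1(v)$ and $C_2(v)$ and negatively in $C_3(v)$, and clauses have at most three literals. This is NP-complete by a standard argument \cite{T84}. Starting from 3-SAT, duplicate all clauses, and replace the $t\ge2$ occurrences of a variable by new variables $x_1,\dots,x_t$. Add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $t$, and negate variables where necessary.

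Given such a formula, let $\Gamma$ be the group of all families $((w_v),(z_C))$, with $w_v\in W$ for each variable and $z_C\in\F_2$ for each clause, such that
\begin{equation}\label{eq:link}
\xi_1(w_v)=z_{C_1(v)},\qquad \xi_2(w_v)=z_{C_2(v)},\qquad \eta(w_v)=z_{C_3(v)}\qquad\text{for all }v.
\end{equation}
It acts on a disjoint union of copies $\Omega_v$ of $\Omega$.

\begin{lemma}\label{lem:sat}
The formula is satisfiable if and only if some $k$-coloring of $\bigcup_v\Omega_v$ has trivial stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
Given a satisfying assignment, color $\Omega_v$ as in Lemma~\ref{lem:switch}(b) if $v$ is true, and as in (a) if $v$ is false. Consider an element of the stabilizer. Each clause $C$ has a true literal, which forces $z_C=0$. Then $\xi(w_v)=0$ and $\eta(w_v)=0$ for all $v$, so $w_v=1$.

Conversely, given a coloring, declare $v$ true if the first alternative of Lemma~\ref{lem:switch}(c) holds on $\Omega_v$, and false otherwise. Suppose that a clause $C$ is not satisfied. Put $z_C=1$, and $z_{C'}=0$ for all other clauses. For each variable in $C$, Lemma~\ref{lem:switch}(c) supplies a color-preserving $w_v$ that satisfies \eqref{eq:link}. For the other variables put $w_v=1$. This is a non-identity element of the stabilizer.
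\end{proof}

\subsection{Realizing the group}

The next construction is a variant of Frucht's \cite{F39}. The way in which its copies are joined is modeled on the parity gadgets of Cai, F\"urer and Immerman \cite{CFI92}.

\begin{lemma}\label{lem:gadget}
Let $A\ne1$ be a group with a chain of subgroups from $1$ to $A$ whose successive indices are at most $k$, and let $S_1,\dots,S_t\le A$. There is a connected vertex-labeled graph of maximum valence at most $k+1$ with automorphism group $A$, which has disjoint orbits $A/S_1,\dots,A/S_t$, called \emph{ports}. The vertices in ports have valence at most $k$, and leaves occur only in ports with $S_i=1$.
\end{lemma}

\begin{proof}
Let $A=\{g_1,\dots,g_h\}$. For each $a\in A$, take a cycle with vertices $(a,1),\dots,(a,2h+t)$, where $(a,j)$ has label $j$. Join $(a,j)$ to $(ag_j,h+j)$ for $j\le h$. The resulting \emph{core} is connected, and no vertex has two neighbors with the same label. So an automorphism is determined by the image of one vertex, and the automorphisms are exactly the left multiplications.

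Intersecting the given chain with $S_i$ yields a chain $1=R_0<\dots<R_e=S_i$ with indices at most $k$. Add a vertex with label $(i,l)$ for each coset $aR_l$. Join $aR_l$ to $aR_{l+1}$, and join $aR_0$ to $(a,2h+i)$. The cosets of $R_e$ form the $i$-th port. Each new vertex is determined by its label and the core vertices below it, so the automorphism group is unchanged. The valences are as stated, since the core vertices now have valence $3\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The group $W$ has a chain as in Lemma~\ref{lem:gadget}, passing through $\Sym(k)^4$. For each variable $v$, take a gadget for $W$ with the five ports
\[
\Omega_v,\quad W/\ker\xi_1,\quad W/\ker\xi_2,\quad W/\ker\eta,\quad W/W .
\]
For each clause, take a gadget for $\F_2$ with one regular port for each of its literals. Different gadgets get disjoint sets of labels. For each occurrence of a variable in a clause, identify the two corresponding ports with $\F_2$ and join equal elements. Finally, add a cycle with new, distinct labels, and join the ports $W/W$ to different vertices of this cycle. The resulting labeled graph $H$ is connected, and its valences lie between 2 and $k+1$. The edges between ports enforce exactly the equations \eqref{eq:link}, so $\Aut(H)=\Gamma$.

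To remove the labels, number them $2,3,\dots$. Replace each edge $uv$ by a path $u\,s_{uv}\,s_{vu}\,v$, and attach to $s_{uv}$ a pendant path whose length is the label of $u$. Call the unlabeled result $H'$. Its leaves are the ends of the pendant paths. Walking from a leaf to the first vertex of valence 3, we recover $s_{uv}$ and the label of $u$. Hence $\Aut(H')=\Gamma$. Since $H'$ has no 4-cycle and no two leaves with a common neighbor, different vertices of $H'$ have different neighborhoods.

Obtain $G$ from $H'$ by replacing each vertex outside $\bigcup_v\Omega_v$ by $k$ pairwise non-adjacent copies, and each edge by a complete bipartite graph. Then $G$ is connected, has polynomial size, and has maximum valence at most $k(k+1)$. Two vertices of $G$ have the same neighborhood exactly when they come from the same vertex of $H'$. So every automorphism of $G$ induces an element of $\Gamma$.

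A distinguishing $k$-coloring of $G$ must use each color once on every set of $k$ copies. For a coloring with this property, each element of $\Gamma$ that preserves the colors on $\bigcup_v\Omega_v$ lifts to exactly one color-preserving automorphism of $G$, and there are no others. By Lemma~\ref{lem:sat}, $D(G)\le k$ if and only if the formula is satisfiable. Membership in NP was noted in Section~\ref{sec:intro}.
\end{proof}

\section{Questions}\label{sec:questions}

\paragraph{Question 1} (Exact Threshold) Is $\Dist(k,\Delta)$ solvable in polynomial time whenever $\Delta<k(k+1)$?

We expect so, because carrying the sign of a permutation of degree $k$ through dead vertices seems to require a vertex with $k+1$ dead neighbors. Our pruning rules do not suffice for this range. For example, the subdivided star with $k^2+1$ legs is reduced, but has no distinguishing $k$-coloring.

\paragraph{Question 2} (Two Colors) What is the complexity of $\Dist(2,4)$ and $\Dist(2,5)$?

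By \cite{HIKST} and Theorem~\ref{thm:main}(b), these are the only open cases with $k=2$.

\paragraph{Question 3} (Disconnected Graphs) Does Theorem~\ref{thm:main}(a) hold without connectivity?

Here one would have to compare the number of inequivalent distinguishing colorings of a component with its multiplicity.

\paragraph{Question 4} (Approximation) Given generators of $\Aut(G)$, can $D(G)$ be computed in polynomial time up to an additive constant that does not depend on the valence?

\end{document}
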